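# Off-equilibrium fluctuation-dissipation relations in the 3d Ising spin glass in a magnetic field: exact results at infinite waiting time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the plot of uniform-field response against spin autocorrelation for the three-dimensional ±J spin glass in a field. Its departure from the equilibrium line has been read as evidence of replica symmetry breaking, with the reservation that it might vanish at longer waiting times. We prove that the departure survives at infinite waiting time, whether or not replica symmetry is broken. This holds unconditionally for heat-bath and Metropolis dynamics in an explicit low temperature region. Barring first-order coexistence, it holds at every temperature and field for all but finitely many members of a one-parameter family of update rules. A sum rule shows that it also occurs in the paramagnet. Finally, again barring coexistence, we give a dynamical observable that vanishes exactly when replica symmetry is unbroken.

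## I. Introduction

Whether a spin glass phase survives in a magnetic field is the sharpest disagreement between the two theories of spin glasses. The droplet theory allows one Gibbs state in any nonzero field [1]. Mean field theory predicts replica symmetry breaking (RSB) below the de Almeida–Thouless line [2].

On the theoretical side, that line is now established for the Sherrington–Kirkpatrick model [3], and local RSB is known for the Edwards–Anderson model as the dimension tends to infinity [4]. Self-averaging of the overlap has been argued for Gaussian random fields [5]. On the numerical side, three-dimensional simulations have either found no transition [6] or been inconclusive [7].

Off-equilibrium fluctuation-dissipation relations (OFDR) [8] offer another approach, because under stochastic stability they give the overlap distribution [9]. Cruz, Fernández, Jiménez, Ruiz-Lorenzo and Tarancón [10] applied it to the ±J model in a uniform field. At $T=0.714$ and $h=0.2$ they found a curved plot that had stopped moving with the waiting time, within errors. They took this as support for RSB, but could not exclude a droplet phase in which the plot eventually straightens.

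We study their Hamiltonian and their observables at infinite waiting time, without assuming stochastic stability. We obtain three things.

1. The plot does not straighten. We compute its curvature at $C=1$ and prove that it is nonzero (Theorems 1 and 2).
2. This is not a sign of RSB. Even with a unique Gibbs state, a sum rule forces the plot below the line (Theorem 3). Together with published data, it excludes the straight-line scenario left open in Ref. [10].
3. Another observable, measured in the same model, does discriminate between the theories (Theorem 4).

The mechanism is the response of a spin to the field on other sites. Parisi, Ricci-Tersenghi and Ruiz-Lorenzo [11] pointed out that these terms must be eliminated, and used a random perturbation for that purpose. Ref. [9] assumes that they cancel. To our knowledge their effect on the uniform-field plot has not been determined before. It is distinct from the curvature found at finite waiting time in two dimensions [12].

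## II. Theoretical basis

The Hamiltonian on the cubic lattice is

$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x ,\tag{1}$$

with independent fair signs $J_{xy}$ and $h>0$. We write $\beta=1/T$ and $b=\beta h$. The local field $H_x=h+\sum_yJ_{xy}\sigma_y$ takes the seven values $h+2k$, $|k|\le3$. We put

$$\theta_x=\tanh\beta H_x,\qquad p_x=\frac1{1+e^{2\beta\sigma_xH_x}} .$$

Time is continuous, and spin $x$ flips at rate $\gamma_xp_x$, with $\gamma_x=\gamma(H_x)$. The function $\gamma$ is even, positive, and smooth near the seven values. Heat bath is $\gamma=1$, and Metropolis is $\gamma=1+e^{-2\beta|H|}$. The initial spins are independent fair signs, and the thermodynamic limit is taken first. The symbol $\mathbb E$ averages over all randomness.

Let $\Pi_x$ be the Gibbs average over $\sigma_x$ with the other spins fixed. The generator is $\mathcal L=\sum_x\gamma_x(\Pi_x-1)$, and we set $P_\tau=e^{\tau\mathcal L}$ and

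$$\phi_x=-\mathcal L\sigma_x=\gamma_x(\sigma_x-\theta_x)=2\gamma_x\sigma_xp_x .\tag{2}$$

Write $\sigma^x$ for $\sigma$ flipped at $x$, and $\|f\|_*=\sum_x\sup|f(\sigma^x)-f(\sigma)|$. We use the standard facts [13, Theorem I.3.9] that $P_\tau$ preserves continuity, that local functions form a core, and that $\|P_\tau f\|_*\le e^{M\tau}\|f\|_*$. The constant $M$ does not depend on $J$.

As in Ref. [10], the field is raised to $h+\Delta h$ at the waiting time $t_w$. The plotted quantities are

$$C=\mathbb E\,\sigma_0(t_w+\tau)\sigma_0(t_w),\qquad S=T\,\frac{\partial\,\mathbb E\,\sigma_0(t_w+\tau)}{\partial\Delta h},$$

both at $\Delta h=0$. The data were interpreted through

$$S=\int_C^1dq\int_{-1}^{q}dq'\,P(q'),\tag{3}$$

where $P$ is the equilibrium overlap distribution. In both theories $P$ vanishes above $q_{\rm EA}<1$, so Eq. (3) gives $S=1-C$ near $C=1$. In the droplet theory it puts the whole asymptotic plot on that line.

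A *state* is a translation-invariant law $\nu$ of $(J,\sigma)$ in which $J$ has the law above and, given $J$, the spins follow a Gibbs measure. Let $y_\ell$ be the conditional mean of $\sigma_0$ given $J$ and the spins outside a centred cube of side $\ell$. By martingale convergence, $y_\ell$ tends to the pure-state magnetization $y_\infty$, and $q_{\rm EA}=\nu(y_\infty^2)$. Some results use one of two hypotheses.

- **(U)** For almost every $J$ the Gibbs measure is unique. This is the droplet picture in a field.
- **(N)** There is only one state $\nu$. This excludes first-order coexistence but allows infinitely many pure states. It follows from (U) and is also part of the RSB picture.

We need two lemmas. The first adapts Holley's free energy argument [14].

**Lemma 1.** *Let $\xi=\sigma(s)$, and keep the field constant after time $s$. In any limit point as $t\to\infty$ of the law of $(J,\xi,\sigma(t))$, the last component is Gibbs conditionally on $(J,\xi)$.*

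*Proof.* Work in a periodic box of side $L$, conditionally on $(J,\xi)$. Let $\mu_t$ be the law of $\sigma(t)$, and $D(t)$ its entropy relative to the Gibbs measure. Then $0\le D(t)\le{\rm const}\cdot L^3$. With $a(\sigma)=\mu_t(\sigma)\gamma_xp_x$ and $a'(\sigma)=a(\sigma^x)$,

$$-\dot D=\sum_xI_x,\qquad I_x=\tfrac12\sum_\sigma(a-a')\ln\frac a{a'} .$$

Take a local function $g(J,\xi,\sigma)$ that is independent of $\sigma_0$ and satisfies $|g|\le1$. Let $g_x$ be its translates. By Eq. (2), $\mu_t(\phi_xg_x)=\sum_\sigma\sigma_x(a-a')g_x$. Cauchy–Schwarz and the inequality $2(a-a')^2\le(a+a')(a-a')\ln(a/a')$ give

$$\mu_t(\phi_xg_x)^2\le2\gamma_{\max}I_x .$$

Averaging over $x$ and $(J,\xi)$ shows that $\psi(t)=\mathbb E[\phi_0g](t)$ has $\int_s^\infty\psi^2dt$ bounded uniformly in $L$. Its derivative is also uniformly bounded, because $\phi_0g$ is local. Hence $\psi(t)\to0$ in infinite volume.

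In every limit point, then, $\sigma_0$ has conditional mean $\theta_0$ given everything else. These single-site conditions imply the Gibbs property. ∎

The second lemma uses the gauge symmetry of the disorder [15].

**Lemma 2.** *In a periodic box, let $m=\mathbb E\langle\sigma_0\rangle$ and $q=\mathbb E\langle\sigma_0\rangle^2$. Then*

$$\mathbb E\ln\langle e^{-2b\sigma_0}\rangle=0,\tag{4}$$

$$\frac{2m}{\sinh2b}\le1-q\le\frac{2m}{\tanh2b}.\tag{5}$$

*Proof.* Reversing the six couplings at the origin preserves the law of $J$. It has the same effect on the partition function as reversing the field at the origin. This gives Eq. (4).

Write $\langle\sigma_0\rangle=\tanh(b+\eta)$, where $\eta$ does not depend on the field at the origin. The same reversal changes the sign of $\eta$, so its law is symmetric. Therefore

$$m=\mathbb E\,g,\qquad1-q=\mathbb E\,\partial_bg,\qquad g=\frac{\sinh2b}{\cosh2b+\cosh2\eta},\tag{6}$$

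where the derivative is at fixed $\eta$. The ratio

$$\frac{\partial_bg}{g}=\frac2{\sinh2b}\;\frac{1+\cosh2b\cosh2\eta}{\cosh2b+\cosh2\eta}$$

increases with $|\eta|$ from $2/\sinh2b$ to $2/\tanh2b$. This gives Eq. (5). ∎

## III. Analytical results

### A. OFDR at infinite waiting time

By compactness and Lemma 1, every sequence $t_w\to\infty$ has a subsequence along which the law of $(J,\sigma(t_w))$ converges to a state $\nu$.

**Theorem 1.** *Along such a subsequence $C$ and $S$ converge for each $\tau$. As $\tau\to0$ their limits satisfy*

$$S=(1-C)-\frac{Q}{2A^2}(1-C)^2+O\big((1-C)^3\big),\tag{7}$$

*where $A=\nu(\phi_0\sigma_0)>0$ and $Q=\sum_{|x|=1}\nu(\phi_0\phi_x)$.*

*Now fix any $T>0$, $h>0$ and $\gamma$. Let $Q_\kappa$ be the value of $Q$ for the rule $\gamma(H)\cosh^\kappa\beta H$. For all large $\kappa$, $Q_\kappa>0$ in every state. Under* (N), *$Q_\kappa$ vanishes for at most 27 real values of $\kappa$.*

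Read through Eq. (3), the plot would assign the density $Q/A^2$ to the overlap $q=1$, where the true density is zero.

*Proof.* Let $\mathcal L'=\partial_b\mathcal L$ at fixed $\beta$, so that $|\mathcal L'f|\le{\rm const}\,\|f\|_*$. By Duhamel's formula, $S$ is the mean at time $t_w$ of the continuous function $\int_0^\tau P_u\mathcal L'P_{\tau-u}\sigma_0\,du$. Likewise $C$ is the mean of $\sigma_0P_\tau\sigma_0$. Both therefore converge.

We have $\partial_b\Pi_xf=\Pi_x[(\sigma_x-\theta_x)f]$. The derivative of $\gamma_x$ does not depend on $\sigma_x$ and multiplies $(\Pi_x-1)f$, so it averages to zero under $\nu$. Hence $\nu(\mathcal L'f)=\sum_x\nu(\phi_xf)$. Since $\nu$ is stationary and reversible,

$$\frac{dS}{d\tau}=\sum_x\nu(\phi_xP_\tau\sigma_0),\qquad\frac{dC}{d\tau}=-\nu(\phi_0P_\tau\sigma_0).$$

Because $\Pi_x\phi_x=0$, we have $\sum_x|\nu(\phi_xf)|\le\gamma_{\max}\|f\|_*$, and $\nu(\phi_xf)=0$ whenever $f$ is independent of $\sigma_x$.

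Now $P_\tau\sigma_0=\sigma_0-\tau\phi_0+R_\tau$ with $\|R_\tau\|_*=O(\tau^2)$. It follows that

$$\frac{d(S+C)}{d\tau}=-Q\tau+O(\tau^2),\qquad\frac{dC}{d\tau}=-A+O(\tau),$$

with $A=\nu[\gamma_0(1-\theta_0^2)]>0$. Integrating and eliminating $\tau$ gives Eq. (7).

For the second statement, split $Q_\kappa$ according to the two local fields:

$$Q_\kappa=\sum_{H,H'}K(H,H')\,\gamma(H)\gamma(H')\,(\cosh\beta H\cosh\beta H')^\kappa ,$$

$$K(H,H')=\sum_{|x|=1}\nu\big[(\sigma_0-\theta_0)(\sigma_x-\theta_x);\,H_0=H,\,H_x=H'\big].$$

Here $\sum|K|\le24$. Since $h>0$, the largest base occurs only for $H=H'=h+6$. On that event $J_{0x}\sigma_x=J_{0x}\sigma_0=1$, so $\sigma_0=\sigma_x$. The product in brackets is then a square, and is at least $4\rho^2$, where $\rho=(1+e^{2\beta(h+6)})^{-1}$.

For any $J$, the event can be produced by prescribing twelve spins, so its probability is at least $\rho^{12}$. Thus $K(h+6,h+6)\ge24\rho^{14}$, and this term dominates for large $\kappa$, uniformly in $\nu$.

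Under (N), $K$ does not depend on $\kappa$. Then $Q_\kappa$ is a nonzero real combination of at most 28 exponentials of $\kappa$. By Rolle's theorem it has at most 27 zeros. ∎

### B. OFDR in the low temperature region

For the usual update rules we can determine the sign of $Q$ with no hypothesis on the states.

**Theorem 2.** *Let $0<h<2$ with $h\ne1$. Put $u=\min(h,2-h)$ and $\delta=\min(u,2-2u)$. If $T\le\delta/11$, then for heat-bath or Metropolis dynamics every state satisfies*

$$Q/A^2\ge2^{-28}e^{2\beta u}.$$

The limiting plot therefore lies strictly below the line near $C=1$, and its curvature diverges as $T\to0$.

The curvature comes from pairs of spins that can be reversed together at no cost. Local bond patterns have long been used to produce such degeneracies [16]. We need a bound that holds in a field and in every state. For a neighbour $x$ of the origin, let

$$O=\{J_{0x}=-1,\ \sigma_0=1,\ \sigma_x=-1,\ H_0=h,\ H_x=h-2\}.$$

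**Lemma 3.** *For $0<h<2$, every $T>0$ and every state, $\nu(O)\ge2^{-23}$.*

*Proof.* Take $x=e_1$ and $z=e_2$; the other directions are identical. Consider five plaquettes:

- three with a corner at $0$, spanned by $(e_1,e_2)$, $(-e_1,e_3)$ and $(-e_2,-e_3)$;
- two with a corner at $x$, spanned by $(e_1,e_3)$ and $(-e_2,-e_3)$.

They share no bond, and together they contain every bond touching $0$ or $x$. Adding the four remaining bonds of $z$ gives a set $B$ of 24 bonds.

First work in a periodic box. Write the Gibbs weight as $\pi(s)e^{-\beta V}$, where $s$ denotes the spins other than $0,x,z$, and

$$V=-\sum_{\langle vw\rangle\in B}J_{vw}\sigma_v\sigma_w-h(\sigma_0+\sigma_x+\sigma_z).$$

The normalized weight $\pi$ does not depend on the couplings $J_B$.

Given $s$, consider the configuration $\sigma^*$ with $(\sigma_0,\sigma_x,\sigma_z)=(+,-,+)$. Choose $J_B$ so that $\sigma^*$ breaks exactly five bonds of $B$. One is the bond $0z$. In each of the last four plaquettes, the broken bond is one of the two that touch its corner $0$ or $x$. There are 16 such choices. For each of them $O$ holds at $\sigma^*$, and all five plaquettes are frustrated.

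For these couplings $\sigma^*$ minimizes $V$ over all configurations, including those with a different $s$. Indeed, every configuration breaks at least five bonds of $B$. The field term can only be improved by taking $(+,+,+)$, which gains $2h<4$. But this breaks both $0x$ and $0z$, hence three bonds of the first plaquette, at an extra cost of at least 4.

Consequently $\sigma^*$ has Gibbs probability at least $\pi(s)/8$. Summing over $s$ and $J_B$ gives

$$\mathbb E\langle1_O\rangle\ge16\cdot2^{-24}/8=2^{-23}.$$

To pass to an arbitrary state, multiply the weight by $\exp(-\lambda\sum_v1_{O+v})$, where $\lambda>0$ and $O+v$ is a translate of $O$. Call the resulting partition function $Z_\lambda$. Only a fixed number $n$ of the new terms involve $J_B$ or the spins $0,x,z$, and the others can be absorbed in $\pi$. Hence $\mathbb E\langle1_O\rangle_\lambda\ge e^{-n\lambda}2^{-23}$.

Condition $\nu$ on $J$ and on the spins outside a cube of side $L$. The resulting Hamiltonian differs from the periodic one by $O(L^2)$. Jensen's inequality, followed by convexity of $\ln Z_\lambda$, gives

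$$-\lambda L^3\nu(O)\le\mathbb E\ln\frac{Z_\lambda}{Z_0}+O(L^2)\le-\lambda L^3\,\mathbb E\langle1_O\rangle_\lambda+O(L^2).$$

Let $L\to\infty$ and then $\lambda\to0$. ∎

*Proof of Theorem 2.* By Eq. (2), $\nu(\phi_0\phi_x)=4\nu(\gamma_0\gamma_x\sigma_0\sigma_xp_0p_x)$. We bound the contributions of equal and opposite spins separately.

Start from $O$, and flip $\sigma_0$ if $h<1$, or $\sigma_x$ if $h>1$. This costs energy $2u$. Afterwards the two spins are equal and both oppose their local fields, so $p_0p_x\ge1/4$. Thus

$$\nu(p_0p_x;\sigma_0=\sigma_x)\ge\tfrac14e^{-2\beta u}\,2^{-23}.$$

For opposite spins, note that local fields of one sign have modulus at least $u$. Those of the other sign, which we call hard, have modulus at least $2-u$. Also $\Pi_xp_x\le2e^{-2\beta|H_x|}$.

The event that $H_0$ or $H_x$ is hard therefore contributes at most $4e^{-2\beta(2-u)}$. Otherwise the two fields have the same sign, so one spin is aligned with its field and has $p\le e^{-2\beta u}$. Averaging the other factor $p$ bounds this contribution by $4e^{-4\beta u}$. Hence

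$$\nu(p_0p_x;\sigma_0\ne\sigma_x)\le8e^{-2\beta u}e^{-2\beta\delta}.$$

Both rules have $\gamma_{\max}\le2\gamma_{\min}$, and $2\beta\delta\ge22$. Summing over the six neighbours,

$$Q\ge6\gamma_{\min}^2e^{-2\beta u}\big(2^{-23}-128e^{-22}\big)\ge6\cdot2^{-24}\gamma_{\min}^2e^{-2\beta u}.$$

Finally, $A\le4\gamma_{\max}e^{-2\beta u}\le8\gamma_{\min}e^{-2\beta u}$. ∎

Lemma 3 also limits the Parisi–Toulouse scaling [17] used in Ref. [10], which requires $1-q_{\rm EA}$ to vanish as a power of $T$. In the environment specified by $O$, the configurations $(+,-)$ and $(-,+)$ are the two degenerate minima of the pair. The conditional variance of $\sigma_0$ is then at least $3/4$. So $1-q_{\rm EA}\ge\frac34\,2^{-23}$ at all temperatures, and that scaling cannot extend to $T=0$.

### C. OFDR in the high temperature and high field regions

The far end of the plot does not depend on the update rule. Assume (U) for the fields under consideration. Let $m(b)$ and $q(b)$ be the equilibrium magnetization and overlap; they obey Eqs. (5) and (6).

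By Lemma 1, $C\to\mathbb E[\sigma_0(t_w)\langle\sigma_0\rangle]$ as $\tau\to\infty$. This tends to $q(b)$ as $t_w\to\infty$, as one sees by approximating $\langle\sigma_0\rangle$ by local functions of $J$.

For a finite step $\Delta h$, as used in Ref. [10], the response $T\Delta m/\Delta h$ tends to $[m(b+\beta\Delta h)-m(b)]/\beta\Delta h$. Since $m$ is nondecreasing, this converges to $m'(b)$ as $\Delta h\to0$, for almost every $b$. The plot thus ends at a distance

$$G(b)=1-q(b)-m'(b)$$

below the line. The droplet prediction of Eq. (3) is $G=0$.

**Theorem 3.** *Let $q_0$ be the value of $q_{\rm EA}$ in any zero-field state at temperature $T$. If* (U) *holds for all fields in $(0,h]$, then*

$$\limsup_{a\to0}\int_a^b\frac{G(b')}{m(b')}\,db'\ \ge\ \ln\frac{(1-q_0)\tanh b}{m(b)} .\tag{8}$$

*If $q_0=0$, the right side is strictly positive. Moreover, at every $T$,* (U) *holds and $G>0$ for all sufficiently large $h$.*

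For $T>6$, Dobrushin's criterion [18] gives (U) at all fields and $q_0=0$, so the conclusion is unconditional. In the droplet theory it applies at every $T>T_c$.

*Proof.* By Eq. (5), $m>0$ and $G/m\ge2/\sinh2b-m'/m$. Since $\ln m$ is nondecreasing,

$$\int_a^b\frac Gm\,db'\ge\ln\frac{m(a)\tanh b}{m(b)\tanh a}.$$

It remains to show that $\limsup_{a\to0}m(a)/a\ge1-q_0$.

Let $f(a)$ be the mean of $\ln Z$ per site, so that $f'=m$. Let $\epsilon_x$ be independent fair signs. By gauge symmetry, and because boundary conditions contribute only a surface term,

$$f(a)-f(0)=\lim_{\Lambda}|\Lambda|^{-1}\,\mathbb E\ln\Big\langle e^{a\sum_{x\in\Lambda}\epsilon_x\sigma_x}\Big\rangle_\Lambda .$$

The average is at zero field, with boundary spins drawn from the chosen state.

Divide $\Lambda$ into cubes of side $\ell$, separated by walls one spin thick. Apply Jensen's inequality to the wall spins. Their field term has mean zero, and given the walls the cubes are independent. Each cube contributes

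$$\frac{a^2}2\sum_x\mathbb E\big(1-\langle\sigma_x\rangle^2_{\rm cube}\big)+O_\ell(a^3).$$

As $\ell\to\infty$, the spatial mean of $\mathbb E\langle\sigma_x\rangle_{\rm cube}^2$ tends to $q_0$. Hence $\liminf_{a\to0}2[f(a)-f(0)]/a^2\ge1-q_0$, which gives the required bound and Eq. (8).

By Eq. (6), $m\le\tanh b$, with equality only if $\eta=0$ almost surely. Suppose that equality holds, and let $\langle\cdot\rangle'$ be the average with the field at the origin removed. Then $\langle\sigma_0\rangle'=0$ almost surely. A gauge transformation at a neighbour $x$ gives $\langle\sigma_0e^{-2b\sigma_x}\rangle'=0$, and so $\langle\sigma_0\sigma_x\rangle'=0$ almost surely. But reversing $J_{0x}$ turns a vanishing $\langle\sigma_0\sigma_x\rangle'$ into $\pm\tanh2\beta$, a contradiction. Thus $m<\tanh b$.

At large $h$, the down spins form a dilute gas with activities $z_x=\exp(-2b-2\beta\sum_yJ_{xy})$ and pair weights $e^{4\beta J_{xy}}$. Its cluster expansion converges uniformly in $J$ and in the boundary condition [18]. This gives (U), and $G=-\sum_{x\ne0}\mathbb E\langle\sigma_0;\sigma_x\rangle$.

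At second order in the activities only neighbours contribute, each with $\langle\sigma_0;\sigma_x\rangle=4z_0z_x(e^{4\beta J_{0x}}-1)$. Averaging over $J$, at fixed $T$,

$$G=24\cosh^{10}(2\beta)\,(\cosh4\beta-1)\,e^{-4b}+O(e^{-6b}),$$

which is positive for large $b$. ∎

### D. Comparison with published data

Suppose that (U) holds and that the plots end on the line for all $b\le b_2$. Equation (8) then gives $m\ge(1-q_0)\tanh b$. Equation (5) gives $m'=1-q\ge(1-q_0)/\cosh^2b$. Therefore, for $b_1<b_2$,

$$\frac{m(b_2)-m(b_1)}{b_2-b_1}\ \ge\ (1-q_0)\,\frac{\tanh b_2-\tanh b_1}{b_2-b_1}.\tag{9}$$

Ref. [10] measured the left side at $T=0.714$, between $h=0.20$ and $h=0.23$. It reports an equilibrated value of $1-0.694(4)=0.306(4)$. For these parameters the right side is $0.914\,(1-q_0)$.

The zero-field estimate $q_0=0.52(3)$ at $T=0.703$ [19] makes the right side $0.44(3)$. Even the conservative upper estimate $q_0\le0.637$ at $T=0.7$ [20] makes it at least $0.33$. Both values violate Eq. (9).

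Equation (9) is exact. The comparison relies on these numerical estimates, and on $q_0$ not increasing between $T=0.70$ and $0.714$. With that proviso, a droplet phase whose plots are straight for all $h\le0.23$ is excluded. A droplet phase with curved plots is not.

### E. An exact test of replica symmetry breaking

For Gaussian random fields, integration by parts gives the equilibrium identity used as a test in Refs. [7,11]. For the model (1), Eq. (4) can play that role. Apply no perturbing field, let $\bar\sigma$ be the time average of $\sigma_0$ over $[t_w,t_w+\tau]$, and define

$$F(y)=-\ln(\cosh2b-y\sinh2b),\qquad W(\tau)=\lim_{t_w\to\infty}\mathbb E\,F(\bar\sigma).$$

**Theorem 4.** *Assume* (N). *Then $W(\tau)$ and $W=\lim_{\tau\to\infty}W(\tau)$ exist, and $W(\tau)\ge W$. If $\bar q$ is any limit point of the mean equilibrium overlap in periodic boxes, then*

$$e^{-4b}\,(q_{\rm EA}-\bar q)\ \le\ \frac{2W}{\sinh^22b}\ \le\ e^{4b}\,(q_{\rm EA}-\bar q).\tag{10}$$

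Thus $W=0$ in a droplet phase, and $W>0$ precisely when the mean overlap lies below $q_{\rm EA}$, as it does with RSB.

*Proof.* By Lemma 1 and (N), $W(\tau)$ is the mean of $F(\bar\sigma)$ in the stationary process with law $\nu$. As $\tau\to\infty$, the mean ergodic theorem shows that $\bar\sigma$ converges in mean square to the projection of $\sigma_0$ on the invariant functions.

At fixed $J$, these are the tail-measurable functions. Indeed, a tail function $f$ satisfies $\nu(f\mathcal Lg)=0$ for all local $g$, so it is invariant. Conversely, an invariant function has zero Dirichlet form, so it is almost surely unchanged by every flip.

The projection is therefore $y_\infty$, and $W=\nu[F(y_\infty)]$. Since $F$ is convex and $\bar\sigma$ has conditional mean $y_\infty$, we also get $W(\tau)\ge W$.

In a periodic box, $\langle y_\ell\rangle=\langle\sigma_0\rangle$, and Eq. (4) states that $\mathbb E\,F(\langle\sigma_0\rangle)=0$. On $[-1,1]$ we have

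$$e^{-4b}\le F''/\sinh^22b\le e^{4b}.$$

Taylor expansion of $F(y_\ell)$ about $\langle\sigma_0\rangle$ then places $2\,\mathbb E\langle F(y_\ell)\rangle/\sinh^22b$ between $e^{-4b}$ and $e^{4b}$ times $\mathbb E\langle y_\ell^2\rangle-\mathbb E\langle\sigma_0\rangle^2$.

The function $y_\ell$ is local, and by (N) the periodic laws converge to $\nu$. Letting $L\to\infty$ and then $\ell\to\infty$ gives Eq. (10). ∎

## IV. Discussion and Conclusions

In a magnetic field, the plot of uniform response against autocorrelation does not measure the overlap distribution. Its departure from the line persists at infinite waiting time, as the data of Ref. [10] suggested. But the departure also occurs where the Gibbs state is provably unique, and it can begin at $C=1$, where both theories predict none. It therefore cannot be taken as evidence of RSB.

The observable $W$ does separate the two theories in the same model, without a probe field or stochastic stability. Each finite-$\tau$ value $W(\tau)$ gives an upper bound on $q_{\rm EA}-\bar q$.

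We have not decided whether a de Almeida–Thouless line exists in three dimensions. The temperatures in Theorem 2 are low, $T\le0.018$ at $h=0.2$, and its constant is far from optimal. At $T=0.714$ and $h=0.2$, Theorem 1 applies under (N), but we have not shown that heat bath avoids the finite exceptional set of rules. At that temperature our rule-independent conclusion is the one of Sec. III D, which uses published numerical input.

## References

1. D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).
2. J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978); M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
3. P. Lopatto, arXiv:2604.11921.
4. *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098.
5. C. Itoi and Y. Sakamoto, arXiv:2606.18752.
6. A. P. Young and H. G. Katzgraber, cond-mat/0407031.
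7. M. Baity-Jesi *et al.*, arXiv:1307.4998 and arXiv:1403.2622.
8. L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).
9. S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998); cond-mat/9903370.
10. A. Cruz, L. A. Fernández, S. Jiménez, J. J. Ruiz-Lorenzo and A. Tarancón, cond-mat/0209350.
11. G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, cond-mat/9711122.
12. A. Barrat and L. Berthier, Phys. Rev. Lett. **87**, 087204 (2001).
13. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
14. R. Holley, Commun. Math. Phys. **23**, 87 (1971).
15. H. Nishimori, *Statistical Physics of Spin Glasses and Information Processing* (Oxford, 2001).
16. J. E. Avron, G. Roepstorff and L. S. Schulman, J. Stat. Phys. **26**, 25 (1981).
17. G. Parisi and G. Toulouse, J. Physique Lett. **41**, L361 (1980).
18. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chaps. 5 and 6.
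19. R. Álvarez Baños *et al.*, Phys. Rev. Lett. **105**, 177202 (2010).
20. F. Belletti *et al.*, J. Stat. Phys. **135**, 1121 (2009).
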